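\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Irrational values of $\tau_n$]{Irrational values of the invariants $\tau_n$ of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
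We study the numbers $\tau_n(G,K)$ by which Cohen and Shusterman detect type $\FP_n$ for modules over a profinite group $G$, and we answer their question of whether $\tau_n(G)$ can be irrational. Over $\F_p$, every sequence of positive real numbers is the sequence $(\tau_n(G))_{n\geq 1}$ of a finitely presented prosoluble group of type $\FP_\infty$. We also show that all finite values $\tau_n(G,K)$ of a given group are rational exactly when its simple modules have bounded degree. Over $\widehat{\Z}$, this means that $G$ is virtually abelian.

Irrational values occur even for completions of finitely presented abstract groups. We prove that a real number $\alpha\geq 9$ is the invariant $\tau_1$ of such a completion if, and only if, it is the supremum of a computable sequence of rational numbers. In particular, this invariant can be transcendental, and it can be non-computable.
\end{abstract}

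\maketitle

\section*{Introduction}

In all that follows, $G$ stands for a profinite group and $R$ for a nonzero commutative profinite ring. The coefficient rings to keep in mind are: (1) the field $\F_p$; (2) the ring $\Z_p$ of $p$-adic integers; and (3) the ring $\widehat{\Z}$, which takes all primes into account at once.

The finiteness properties of $G$ can be read from its cohomology with simple coefficients. A pro-$p$ group has only one simple module in characteristic $p$, and it is of type $\FP_n$ precisely when $H^i(G,\F_p)$ is finite for $i\leq n$. In general there are infinitely many simple modules $M$, and what matters is the ratio $\dim H^n(G,M)/\dim M$. Lubotzky \cite{Lubotzky} proved that a finitely generated profinite group is finitely presented if, and only if, this ratio is bounded for $n=2$. Related results were obtained by Damian \cite{Damian} for $n=1$, and by Corob Cook and Vannacci \cite{CV} in all degrees. Cohen and Shusterman \cite{CS} denote the supremum of these ratios by $\tau_n(G)$, and define more generally a number $\tau_n(G,K)$ for each profinite module $K$. Their estimates for these numbers give the profinite Virtual Surjection Theorem. Only the integer $\lceil\tau_n(G,K)\rceil$ is visible in a minimal projective resolution, and this led them to \cite[Question 1.4]{CS}: can $\tau_n(G)$ be irrational, and for which $G$ and $K$ is $\tau_n(G,K)$ guaranteed to be rational?

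Our first aim is to answer this question for profinite groups. Theorem \ref{thm:rational} characterizes the groups whose modules all have rational or infinite invariants. Theorem \ref{thm:sequences} determines which sequences $(\tau_n(G))_{n\geq1}$ occur over $\F_p$ or $\Z_p$ for groups of type $\FP_\infty$. The only restriction is that a zero must be followed by zeros. Over $\widehat\Z$ we obtain every sequence of real numbers that are at least $1$.

The groups in Theorem \ref{thm:sequences} depend on infinitely many choices, so one could still expect rationality for groups given by a finite amount of data. Our second aim is to show that this also fails. The main result here is Theorem \ref{thm:fp}. It says that the values $\alpha\geq9$ of $\tau_1$ on profinite completions of finitely presented abstract groups are exactly the left computable ones. There is a parallel with Atiyah's question on $\ell^2$-Betti numbers. Irrational $\ell^2$-Betti numbers were found by Austin \cite{Austin}, and finitely presented examples by Grabowski \cite{Grabowski} and by Pichot, Schick and \.Zuk \cite{PSZ}. The idea of encoding a computation in a dimension is taken from that circle of work, especially \cite{Grabowski}. The proofs are different, because an $\ell^2$-Betti number concerns a single representation, while an upper bound for $\tau_1$ must hold for all finite modules at once.

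We proceed in the following order. Section \ref{sec:prelim} collects definitions and known results. Section \ref{sec:rational} contains the rationality criterion, and Section \ref{sec:sequences} the construction of groups with prescribed invariants. In Section \ref{sec:algebras} we study the largest proportion of a finite module that can be occupied by the image of an idempotent in a finitely presented algebra. Section \ref{sec:fp} converts this proportion into the invariant $\tau_1$ of a finitely presented group. One commutator computation is postponed to the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

Our general reference for profinite groups is \cite{RZ}. Modules over $R[[G]]$ are profinite left modules, and their homomorphisms are continuous.

\subsection*{The invariants $\tau_n$}

A simple $R[[G]]$-module $M$ is finite, so $\End(M)$ is a finite field. The \emph{degree} of $M$ is $\deg M=\dim_{\End(M)}M$. For a module $K$ and $n\geq0$, put
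\[
\tau_n(G,K)=\sup_{M\text{ simple}}\frac{\dim_{\End(M)}\Ext^n_{R[[G]]}(K,M)}{\deg M}\in[0,\infty].
\]
The definition in \cite{CS} uses Tor. It gives the same number, since Pontryagin duality exchanges Tor with Ext and permutes the simple modules. For the trivial module we write $\tau_n^R(G)=\tau_n(G,R)$. We shall use the following results. Parts (1) and (2) are in \cite[Theorem 1.1 and Section 2]{CS}, and part (3) is \cite[Theorem 0.3]{Lubotzky}.

\begin{theorem}[numerical criteria]\label{thm:known}
Let $K$ be an $R[[G]]$-module.
\begin{enumerate}
\item $K$ is of type $\FP_n$ if, and only if, $\tau_i(G,K)<\infty$ for all $i\leq n$.
\item The least number of generators of $K$ is $\lceil\tau_0(G,K)\rceil$. The module $K$ has a resolution by projective covers, and the least number of generators of its $n$-th term is $\lceil\tau_n(G,K)\rceil$.
\item If $G$ is finitely generated, then it is finitely presented as a profinite group if, and only if, $\tau_2^{\widehat\Z}(G)<\infty$.
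\end{enumerate}
\end{theorem}

\subsection*{Change of coefficients}

Let $\pi(R)$ be the set of characteristics of the finite residue fields of $R$. For a nonzero finite $\F_p[[G]]$-module $M$, put
\[
h^n(G,M)=\frac{\dim_{\F_p}H^n(G,M)}{\dim_{\F_p}M}.
\]

\begin{lemma}\label{lem:coeff}
The number $\tau_n^R(G)$ is the supremum of $h^n(G,M)$ over all $p\in\pi(R)$ and all simple $\F_p[[G]]$-modules $M$. The supremum over all nonzero finite $\F_p[[G]]$-modules with $p\in\pi(R)$ is the same.
\end{lemma}

\begin{proof}
By the long exact sequence, $h^n(G,M)$ is at most the largest value of $h^n$ on the factors of any filtration of $M$. This proves the second assertion.

We have $\Ext^n_{R[[G]]}(R,M)=H^n(G,M)$. A simple $R[[G]]$-module is a vector space over a finite residue field of $R$, so $\tau_n^R(G)$ is at most the stated supremum. Conversely, let $\kappa$ be such a residue field, of characteristic $p$, and let $M$ be a simple $\F_p[[G]]$-module. Then $h^n(G,\kappa\otimes M)=h^n(G,M)$, and some $R[[G]]$-composition factor of $\kappa\otimes M$ has at least this value of $h^n$.
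\end{proof}

\subsection*{Completions}

Let $\Gamma$ be an abstract group with profinite completion $\widehat\Gamma$. The two groups have the same finite modules $M$. Moreover $H^1(\widehat\Gamma,M)=H^1(\Gamma,M)$, because a derivation $\Gamma\to M$ factors through a finite quotient. A derivation is determined by its values on generators, so $h^1(\Gamma,M)\leq g$ if $\Gamma$ is generated by $g$ elements.

\subsection*{Left computable numbers}

A real number is \emph{left computable} if it is the supremum of a computable sequence of rational numbers. All computable reals are left computable. So is $\sum_{a\in S}2^{-a}$ for every recursively enumerable set $S$ of positive integers, and this number is not computable when $S$ is not recursive.

\subsection*{Further notation}

\begin{itemize}
\item $C_r$ is a cyclic group of order $r$, and $[g,h]=ghg^{-1}h^{-1}$.
\item $A^m$ is the direct sum of $m$ copies of a module $A$.
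\item $A\mid B$ means that $A$ is isomorphic to a direct summand of $B$.
\end{itemize}

\section{Groups with rational invariants}\label{sec:rational}

We start with the case in which the group is fixed and the module varies.

\begin{theorem}[characterizations of rationality]\label{thm:rational}
The following conditions on $G$ and $R$ are equivalent:
\begin{itemize}
\item[(a)] $\tau_n(G,K)$ is rational or infinite for every $n\geq0$ and every $R[[G]]$-module $K$.
\item[(b)] $\tau_0(G,K)$ is rational for every finitely generated projective $R[[G]]$-module $K$.
\item[(c)] The degrees of the simple $R[[G]]$-modules are bounded.
\end{itemize}
For $R=\widehat\Z$, they are also equivalent to:
\begin{itemize}
\item[(d)] $G$ has an open abelian subgroup.
\end{itemize}
If {\rm(c)} fails, then every real number $\alpha\geq0$ equals $\tau_0(G,K)$ for some finitely generated projective module $K$.
\end{theorem}

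\begin{proof}
The implication (a) $\Rightarrow$ (b) is clear. If all degrees are at most $D$, then the ratios defining $\tau_n(G,K)$ lie in $\frac1{D!}\Z\cup\{\infty\}$, and so does their supremum. Thus (c) $\Rightarrow$ (a).

Suppose that (c) fails. Choose pairwise non-isomorphic simple modules $M_i$ whose degrees $d_i$ tend to infinity, and put $L=\prod_iM_i^{\lfloor\alpha d_i\rfloor}$. For a simple module $M$, the $\End(M)$-dimension of $\Hom(L,M)$ is $\lfloor\alpha d_i\rfloor$ if $M\simeq M_i$, and it is zero if $M$ is none of the $M_i$. Let $K$ be the projective cover of $L$. Then $\Hom(K,M)=\Hom(L,M)$, so
\[
\tau_0(G,K)=\sup_i\frac{\lfloor\alpha d_i\rfloor}{d_i}=\alpha.
\]
By Theorem \ref{thm:known}(2), $K$ is finitely generated. This proves the last assertion, and hence (b) $\Rightarrow$ (c).

Now let $R=\widehat\Z$. The degrees of the simple modules are the dimensions of the irreducible representations of the finite quotients of $G$ over the fields $\overline{\F}_p$. If $A$ is an open abelian subgroup, each such representation is a quotient of one induced from a character of $A$, so its dimension is at most $[G:A]$. Conversely, assume (c). For each finite quotient we may take a prime not dividing its order, and we see that the irreducible complex representations of $G$ have bounded dimension. By a theorem of Moore \cite{Moore}, a locally compact group whose irreducible unitary representations have bounded dimension has an open abelian subgroup of finite index. This gives (d).
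\end{proof}

\begin{example}
A normal pro-$p$ subgroup acts trivially on every simple module of characteristic $p$. So over $\F_p$ or $\Z_p$, condition (c) holds for every extension of a virtually abelian group by a normal pro-$p$ subgroup. For a free profinite group of rank at least two it fails over every $R$, since all symmetric groups are quotients.
\end{example}

\section{Prescribed invariants for groups of type $\FP_\infty$}\label{sec:sequences}

We now turn to trivial coefficients. Fix a prime $p$. Our groups will have the form $N\rtimes Q$, where $N$ is pro-$p$ and $Q$ has order prime to $p$. Cohomology without specified coefficients has coefficients in $\F_p$.

\begin{lemma}\label{lem:primes}
Let $r\neq p$ be an odd prime. There are infinitely many primes $\ell\equiv1\pmod r$ such that the order of $p$ modulo $\ell$ is prime to $r$.
\end{lemma}

\begin{proof}
The Galois group of $L=\Q(\zeta_r,p^{1/r})$ over $\Q$ is $C_r\rtimes C_{r-1}$ with faithful action. Its abelianization has order $r-1$, so $\zeta_{r^2}\notin L$. By Chebotarev's theorem, infinitely many primes $\ell$ split completely in $L$ but not in $L(\zeta_{r^2})$. For these primes, $r$ divides $\ell-1$ exactly once, and $p$ is an $r$-th power modulo $\ell$.
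\end{proof}

\subsection*{The building blocks}

Let $r$ be as above, and let $\ell_1,\dots,\ell_n$ be distinct primes given by Lemma \ref{lem:primes}. Put $A=C_{\ell_1}\times\dots\times C_{\ell_n}$ and $Q=A\rtimes C_r$, where $C_r$ acts faithfully on each factor.

\begin{proposition}\label{prop:block}
For every $m\geq1$ there is a finitely generated pro-$p$ group $N$ with an action of $Q$ such that:
\begin{enumerate}
\item $H^j(N)=0$ for $j>n$.
\item For $1\leq j\leq n$, the representation $\overline{\F}_p\otimes H^j(N)$ of $Q$ is nonzero, and each of its irreducible constituents has dimension $r$ and multiplicity $m^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_i$ be a nontrivial simple $\F_p[C_{\ell_i}]$-module. Over $\overline{\F}_p$ it is the sum, without repetitions, of a set of characters $X_i=\{\chi,\chi^p,\chi^{p^2},\dots\}$. Since the order of $p$ modulo $\ell_i$ is prime to $r$, we have
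\begin{equation}\label{eq:disjoint}
gX_i\cap X_i=\emptyset\qquad\text{for }1\neq g\in C_r.
\end{equation}
Let $F_i$ be a free pro-$p$ group of rank $m\dim W_i$. The map from $\operatorname{Aut}(F_i)$ to the automorphism group of the Frattini quotient is onto, with pro-$p$ kernel. By the Schur--Zassenhaus theorem, there is an action of $C_{\ell_i}$ on $F_i$ with $H^1(F_i)\simeq W_i^m$.

The group $A$ acts factor by factor on $P=F_1\times\dots\times F_n$. By the K\"unneth formula, $H^j(P)=0$ for $j>n$. For $1\leq j\leq n$, the characters of $A$ that occur in $\overline{\F}_p\otimes H^j(P)$ are the tuples $(\chi_1,\dots,\chi_n)$ having $\chi_i\in X_i$ for exactly $j$ indices and $\chi_i=1$ for the others. Each has multiplicity $m^j$. By \eqref{eq:disjoint}, these characters lie in distinct $C_r$-orbits, each of size $r$.

Let $N$ be the free pro-$p$ product of $r$ copies of $P$. We let $C_r$ permute the copies cyclically, and $A$ act on them through the $r$ conjugates of its action on $P$. In positive degrees, the cohomology of a finite free pro-$p$ product is the direct sum of the cohomology of the factors \cite[Section 4.1]{NSW}. Hence $H^j(N)\simeq\Ind_A^QH^j(P)$ for $j\geq1$. Characters in distinct orbits of size $r$ induce to distinct irreducible representations of dimension $r$, and the result follows.
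\end{proof}

\subsection*{The realization theorem}

\begin{theorem}[sequences of invariants]\label{thm:sequences}
Suppose that $\pi(R)$ is finite. For a sequence $(\alpha_n)_{n\geq1}$ of nonnegative real numbers, the following are equivalent:
\begin{itemize}
\item[(a)] There is a profinite group $G$ with $\tau_n^R(G)=\alpha_n$ for all $n\geq1$.
\item[(b)] If $\alpha_n=0$, then $\alpha_{n+1}=0$.
\item[(c)] There is a finitely presented prosoluble group $G$, of type $\FP_\infty$ over $\widehat\Z$, with $\tau_n^R(G)=\alpha_n$ for all $n\geq1$.
\end{itemize}
For arbitrary $R$, condition {\rm(c)} holds whenever $\alpha_n\geq1$ for all $n$.
\end{theorem}

\begin{proof}
Clearly (c) $\Rightarrow$ (a). If a term of a resolution by projective covers is zero, so are all later terms. Thus (a) $\Rightarrow$ (b), by Theorem \ref{thm:known}(2).

Assume (b), and fix $p\in\pi(R)$. If $\alpha_1=0$, take the trivial group. Otherwise, list as $(n_b,k_b)$, $b=1,2,\dots$, all pairs of positive integers $(n,k)$ with $\alpha_n>0$. For a fixed such $n$ and $m=\lfloor(\alpha_nr)^{1/n}\rfloor$, we have $m^n/r\to\alpha_n$ as $r\to\infty$, while $m^j/r\to0$ for $j<n$. By (b), we may therefore choose a large prime $r_b$ and an integer $m_b\geq1$ with
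\begin{equation}\label{eq:choice}
\alpha_{n_b}-\frac1{k_b}\leq\frac{m_b^{n_b}}{r_b}\leq\alpha_{n_b}
\qquad\text{and}\qquad
\frac{m_b^j}{r_b}\leq\alpha_j\quad\text{for }1\leq j<n_b.
\end{equation}
Let $Q_b$ and $N_b$ be given by Proposition \ref{prop:block} for $n_b$, $r_b$ and $m_b$. Making the choices recursively, we arrange that the orders of the $Q_b$ are pairwise coprime and prime to $p$. If $\pi(R)$ is finite, we also make them prime to every member of $\pi(R)$.

Put $Q=\prod_bQ_b$. Let $N$ be the inverse limit of the free pro-$p$ products $N_1\amalg\dots\amalg N_b$ along the obvious retractions, and let $Q_b$ act on the factor $N_b$ only. The group $G=N\rtimes Q$ is prosoluble, and
\[
H^j(N)=\bigoplus_bH^j(N_b)\qquad\text{for }j\geq1.
\]

Let $M$ be a simple $\F_p[[G]]$-module. Then $N$ acts trivially on $M$. As $Q$ has order prime to $p$, we get $H^j(G,M)=(H^j(N)\otimes M)^Q$. Over $\overline{\F}_p$, the dual of $M$ is a sum of Galois conjugates of an irreducible representation $V$ of $Q$, and every $V$ arises in this way. Therefore $h^j(G,M)$ is the multiplicity of $V$ in $\overline{\F}_p\otimes H^j(N)$, divided by $\dim V$. Different blocks have no constituent in common, because the constituents coming from $N_b$ are nontrivial on $Q_b$ and trivial on the other factors. Proposition \ref{prop:block} and \eqref{eq:choice} now give
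\[
\tau_j^{\F_p}(G)=\sup\{m_b^j/r_b:n_b\geq j\}=\alpha_j,
\]
where the supremum of the empty set is $0$.

Let $\ell\neq p$ be a prime. A Sylow $\ell$-subgroup of $G$ is trivial or cyclic of order $\ell$, and restriction to it is injective on cohomology with coefficients of characteristic $\ell$. So for $j\geq1$ we have $\tau_j^{\F_\ell}(G)\leq1$, with value $0$ if $\ell$ does not divide the order of $G$. By Lemma \ref{lem:coeff}, $\tau_j^R(G)=\alpha_j$ under either of our hypotheses. Also $\tau_j^{\widehat\Z}(G)\leq\max(\alpha_j,1)$, so $G$ is of type $\FP_\infty$ over $\widehat\Z$.

Finally, $Q$ is an extension of two procyclic groups. The Frattini quotient of $N$, as an $\F_p[[Q]]$-module, has invariant $\tau_0$ equal to $\alpha_1$, so it is generated by $\lceil\alpha_1\rceil$ elements. Hence $G$ is generated by $\lceil\alpha_1\rceil+2$ elements, and it is finitely presented by Theorem \ref{thm:known}(3).
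\end{proof}

\section{Idempotents in finitely presented algebras}\label{sec:algebras}

From now on, $\F$ is the field with $p^2$ elements, and in this section all vector spaces are finite dimensional over $\F$. For an $\F$-algebra $\A$ and an idempotent $e\in\A$, put
\[
\sigma(\A,e)=\sup_{V}\frac{\dim eV}{\dim V},
\]
where $V$ runs over the nonzero finite $\A$-modules. The numerator and the denominator are additive in short exact sequences, so it is enough to take simple modules. We shall show that $\sigma(\A,e)$ can be any small positive left computable number, with $\A$ finitely presented.

\subsection*{Systems}

\begin{definition}
A \textbf{system} is a finite quiver with a marked vertex $v$ and finitely many $\F$-linear relations between parallel paths, trivial paths being allowed. A \textbf{solution} is a representation $(V_w)_w$ that satisfies the relations. The \textbf{value} of the system is the supremum of
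\[
\frac{\dim V_v}{\max_w\dim V_w}
\]
over all nonzero solutions.
\end{definition}

\begin{lemma}\label{lem:system}
If a system has value $\sigma>0$, then $\sigma=\sigma(\A,e)$ for an idempotent $e$ in a finitely presented $\F$-algebra $\A$ that is generated as a unital ring by three elements.
\end{lemma}

\begin{proof}
Let $\A_0$ have a generator $e_w$ for each vertex and a generator $a$ for each arrow. Impose the relations $e_w^2=e_w$, the relations $a=e_{w'}ae_w$ for $a\colon w\to w'$, and the relations of the system, with $e_w$ in place of the trivial path at $w$. We do not require the $e_w$ to be orthogonal.

An $\A_0$-module $V$ gives a solution $(e_wV)_w$ with all dimensions at most $\dim V$. Conversely, given a solution, let $V$ be a space of dimension $\max_w\dim V_w$. Choose linear maps $i_w\colon V_w\to V$ and $q_w\colon V\to V_w$ with $q_wi_w=1$. Letting $e_w$ act as $i_wq_w$, and $a\colon w\to w'$ as $i_{w'}aq_w$, makes $V$ an $\A_0$-module. Hence $\sigma(\A_0,e_v)=\sigma$.

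Let $g_1,\dots,g_k$ generate $\A_0$ as a ring. The matrix algebra $\A=M_k(\A_0)$ is finitely presented. As a ring it is generated by a cyclic permutation matrix, one diagonal matrix unit, and $\operatorname{diag}(g_1,\dots,g_k)$. Its modules are the $V^k$ with $V$ an $\A_0$-module, so $e=\operatorname{diag}(e_v,\dots,e_v)$ has the required property.
\end{proof}

\subsection*{Conditions on $\F[t]$-modules}

A vertex with a loop $t$ carries an $\F[t]$-module, and we use the same letter for the vertex and the module. Every $\F[t]$-module $V$ is the direct sum of an \emph{invertible part}, on which $t$ is bijective, and of Jordan blocks $J_n=\F[t]/(t^n)$ with $n\geq1$. We write $\mu_n(V)$ for the multiplicity of $J_n$, and call $V$ \emph{nilpotent} if its invertible part is zero.

For $m\geq1$, let $I_mV$ be the space $V^m$ with the operator
\[
(v_1,\dots,v_m)\mapsto(tv_m,v_1,\dots,v_{m-1}).
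\]
The functor $I_m$ is additive and preserves the invertibility of $t$. Moreover,
\[
t^iI_mJ_k\simeq J_{mk-i}\qquad\text{for }0\leq i<m.
\]

Let $A$ and $B$ be finite direct sums of modules $I_mV$, with each $V$ a vertex. A linear map $A\to B$ can be represented by a matrix of new arrows, and its compatibility with $t$ by finitely many relations. So each of the following conditions can be imposed by adding arrows and relations to a system:
\begin{enumerate}
\item $A\mid B$, or $A\simeq B$. We ask for $\F[t]$-linear maps in both directions with the appropriate composites equal to the identity.
\item $Y\simeq t^iA$, for a vertex $Y$. We ask for $\F[t]$-linear maps $f\colon A\to Y$ and $g\colon Y\to A$ with $gf=t^i$, together with an $\F$-linear right inverse of $f$ and an $\F$-linear left inverse of $g$.
\end{enumerate}
When $t^iA$ appears inside another condition, it is understood to be represented by a new vertex as in (2).

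\begin{example}\label{ex:golden}
Irrational values already appear in a very small system. Take vertices $V$, $tV$ and $t^2V$, mark $tV$, and impose
\[
(tV)^3\mid V\oplus t^2V.
\]
We claim that the value is $\lambda=(3-\sqrt5)/2$. For a solution, put $\rho_n=\dim t^nV$ and $\varepsilon_n=\rho_n+\rho_{n+2}-3\rho_{n+1}$. Applying $t^n$ to the condition shows that $\varepsilon_n\geq0$. Since $\lambda^2-3\lambda+1=0$ and the $\rho_n$ are bounded,
\[
\lambda\rho_0-\rho_1=\sum_{n\geq0}\lambda^{n+1}\varepsilon_n.
\]
So $\rho_1/\rho_0\leq\lambda$. Now let $u_0=0$, $u_1=1$ and $u_{k+1}=3u_k-u_{k-1}$, and take $V=\bigoplus_{m=1}^hJ_m^{u_{h+1-m}}$. Then $V\oplus t^2V\simeq(tV)^3\oplus J_h$, so $\varepsilon_n\leq h$. As $\rho_0\geq2^{h-1}$, the ratio $\rho_1/\rho_0$ tends to $\lambda$ when $h\to\infty$.
\end{example}

\subsection*{Two auxiliary systems}

In the next two lemmas the marked vertex plays no role. The first lemma allows a small module to control the Jordan blocks of a much larger one. Put
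\[
B_h=\bigoplus_{m=1}^hJ_m^{2^{h-m}}\qquad\text{and}\qquad b_h=\dim B_h.
\]
Then $B_h\simeq(tB_h)^2\oplus J_h$ and $b_h\geq2^{h-1}$.

\begin{lemma}[amplification]\label{lem:amplify}
There is a system whose vertices are three $\F[t]$-modules $P$, $P'$ and $U$, such that:
\begin{enumerate}
\item In every solution, each indecomposable summand of $P$ is isomorphic to a summand of $U$.
\item For all $n,h\geq1$ there is a solution with $P\simeq J_n^{b_h}$, $U\simeq J_n^h$ and $\dim P'\leq\dim P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first use another variable $s$. Let $\mathcal B$ be the system on three $\F[s]$-modules that expresses
\[
P'\simeq sP\qquad\text{and}\qquad P\simeq P'\oplus P'\oplus U.
\]
If $U=0$ in a solution of $\mathcal B$, then $\dim s^kP=2\dim s^{k+1}P$ for all $k$. So $\dim P$ is divisible by every power of $2$, and $P=0$. On the other hand, $B_h$, regarded as an $\F[s]$-module, gives a solution with $\dim P=b_h$ and $\dim U=h$.

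Add a new loop $t$ at each vertex, and require every arrow of $\mathcal B$ to commute with these loops. A solution of the new system is a solution of $\mathcal B$ in the category of $\F[t]$-modules. Tensoring the solution just found with $J_n$ proves (2).

For (1), let $I$ be an indecomposable $\F[t]$-module. Let $\Phi(V)$ be the quotient of $\Hom(I,V)$ by the subspace of maps that are not split monomorphisms. This is an $\F$-linear functor, and $\Phi(V)\neq0$ if, and only if, $I\mid V$. Applying $\Phi$ to a solution gives a solution of $\mathcal B$. Thus $\Phi(U)=0$ implies $\Phi(P)=0$.
\end{proof}

The second lemma uses Minsky's register machines and his encoding of registers as exponents of primes \cite{Minsky}. Simulating such machines in algebraic structures is a classical technique; see \cite{KS}.

\begin{lemma}[simulation of machines]\label{lem:machine}
Let $S$ be a recursively enumerable set of positive integers. There is a system with an $\F[t]$-module $U$ among its vertices, such that:
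\begin{enumerate}
\item In every solution, $U$ is a direct sum of blocks $J_{5^a}$ with $a\in S$.
\item For every $a\in S$ there is a solution with $U\simeq J_{5^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A register machine has finitely many states, including an initial state $q_0$ and a halting state $q_*$. In a state other than $q_*$, it either increments a register, or tests a register and decrements it if it is positive. By \cite{Minsky}, there is such a machine which halts with all registers zero exactly when it starts with $a\in S$ in the first register and zero in the others.

Attach distinct primes to the registers, with $5$ attached to the first. The machine then acts on pairs $(q,n)$ with $n\geq1$, by instructions of two kinds:
\begin{itemize}
\item[(i)] in state $q$, multiply $n$ by the prime $\ell$ and go to $q'$;
\item[(ii)] in state $q$, if $\ell$ divides $n$, divide by $\ell$ and go to $q'$, and otherwise go to $q''$.
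\end{itemize}
Prime factors not attached to a register never change. So the run from $(q_0,n)$ reaches $(q_*,1)$ if, and only if, $n=5^a$ with $a\in S$.

Take $\F[t]$-modules $U$, $Z$, and $V_q$ for each state $q$, and impose
\[
U\mid Z,\qquad(tZ)^2\mid Z,\qquad U\mid V_{q_0},\qquad tV_{q_*}=0.
\]
For an instruction of kind (i), impose $(I_\ell V_q)^2\mid V_{q'}$. For an instruction of kind (ii), take further modules $V_q'$, $V_q''$ and $W_{q,i}$, and impose
\[
V_q\simeq I_\ell V_q'\oplus V_q'',\qquad
V_q''\simeq\bigoplus_{i=1}^{\ell-1}t^iI_\ell W_{q,i},\qquad
(V_q')^2\mid V_{q'},\qquad(V_q'')^2\mid V_{q''}.
\]

Consider a solution. The condition $(tZ)^2\mid Z$ forces the invertible part of $Z$ to vanish, so $U$ is nilpotent. In case (ii), the Jordan blocks of $I_\ell V_q'$ have size divisible by $\ell$, and those of $V_q''$ do not. Hence, in both cases, a step of the machine from $(q,n)$ to $(\bar q,\bar n)$ gives
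\[
\mu_{\bar n}(V_{\bar q})\geq2\mu_n(V_q).
\]
Suppose that $\mu_n(U)>0$. Along the run from $(q_0,n)$, the multiplicity after $j$ steps is at least $2^j$. Since the solution is finite dimensional, the run halts, say at $(q_*,\bar n)$. Then $J_{\bar n}\mid V_{q_*}$, so $\bar n=1$. This proves (1).

For (2), let $n=5^a$ with $a\in S$, and let $(q_j,n_j)_{j\geq0}$ be the finite run from $(q_0,n)$. Take
\[
U=J_n,\qquad Z=B_n,\qquad V_q=\bigoplus_{j\,:\,q_j=q}J_{n_j}^{2^j}.
\]
For an instruction of kind (ii), sort the blocks of $V_q$ by their size modulo $\ell$ to obtain $V_q'$, $V_q''$ and the $W_{q,i}$. All the conditions hold.
\end{proof}

\subsection*{Left computable values}

Define integers $w(n)$, for $n\geq1$, by
\[
w(1)=0,\qquad w(2k)=k+w(k),\qquad w(2k-1)=w(k).
\]

\begin{lemma}\label{lem:dense}
The closure of the set $\{w(5^a)/5^a:a\geq1\}$ contains $[0,1/4]$.
\end{lemma}

\begin{proof}
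Put $n_j=\lceil n/2^j\rceil$. Then $w(n)$ is the sum of $n_j/2$ over those $j\geq0$ for which $n_j$ is even. Write $n-1=\sum_j\beta_j2^j$ in binary. Since $n_j-1=\lfloor(n-1)/2^j\rfloor$, the number $n_j$ is even exactly when $\beta_j=1$. Thus
\[
\frac{w(n)}n=\sum_{j\geq0}\beta_j2^{-j-1}+O\Big(\frac{\log n}n\Big).
\]
The powers of $5$ modulo $2^k$ run periodically through all classes congruent to $1$ modulo $4$. So there are arbitrarily large $n=5^a$ with $\beta_0=\beta_1=0$ and any prescribed digits $\beta_2,\dots,\beta_{k-1}$. Every point of $[0,1/4]$ has the form $\sum_{j\geq2}\beta_j2^{-j-1}$, and the result follows.
\end{proof}

\begin{theorem}[values of systems]\label{thm:values}
Every left computable number $\sigma$ with $0<\sigma\leq1/12$ is the value of a system.
\end{theorem}

\begin{proof}
The set $S=\{a\geq1:w(5^a)<3\sigma\cdot5^a\}$ is recursively enumerable. By Lemma \ref{lem:dense},
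\begin{equation}\label{eq:sup}
\sup_{a\in S}\frac{w(5^a)}{3\cdot5^a}=\sigma.
\end{equation}
Glue the systems of Lemmas \ref{lem:amplify} and \ref{lem:machine} along the vertex $U$ and its loop $t$. Add $\F[t]$-modules $D$, $X$, $Y$, $W_0$ and $W_1$, with the conditions
\[
D\simeq P^3,\qquad Y\simeq tI_2W_1,\qquad X\simeq I_2W_0\oplus Y,\qquad X\mid P\oplus W_0\oplus W_1.
\]
Mark the vertex $W_0$.

We first bound the value from above. In any solution, $P$ is a direct sum of blocks $J_{5^a}$ with $a\in S$, by part (1) of the two lemmas. Let $c$ be the dimension of the invertible part of $W_0\oplus W_1$. The invertible part of $X$ has dimension $2c$, and the last condition gives $2c\leq c$. So $W_0$, $W_1$ and $X$ are nilpotent. Put $x_n=\mu_n(X)$. Then $\mu_k(W_0)=x_{2k}$ and $\mu_k(W_1)=x_{2k-1}$, so
\[
x_k\leq\mu_k(P)+x_{2k}+x_{2k-1}.
\]
Multiply by $w(k)$, sum over $k$, and use the recursion for $w$. This gives
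\[
\sum_kw(k)x_k\leq\sum_kw(k)\mu_k(P)+\sum_nw(n)x_n-\sum_kkx_{2k}.
\]
Therefore
\[
\dim W_0=\sum_kkx_{2k}\leq\sum_kw(k)\mu_k(P)\leq3\sigma\dim P=\sigma\dim D,
\]
and the value is at most $\sigma$.

For the reverse inequality, fix $n=5^a$ with $a\in S$, and put $n_j=\lceil n/2^j\rceil$. Take the solution of Lemma \ref{lem:amplify}(2), with $P\simeq J_n^{b_h}$ and $U\simeq J_n^h$. Glue it to the direct sum of $h$ copies of a solution from Lemma \ref{lem:machine}(2). Put $D=P^3$ and
\[
X=\bigoplus_{n_j\geq2}J_{n_j}^{b_h},\qquad
W_0=\bigoplus_{n_j\text{ even}}J_{n_{j+1}}^{b_h},\qquad
W_1=\bigoplus_{n_j\geq3\text{ odd}}J_{n_{j+1}}^{b_h},\qquad
Y=tI_2W_1.
\]
This is a solution, and $\dim W_0=b_hw(n)$.

We have $n_{j+1}\leq\frac23n_j$ whenever $n_j\geq2$, so $\dim X\leq3nb_h=\dim D$. The spaces $Y$, $W_0$ and $W_1$ are no larger than $X$, and $P'$ is no larger than $P$. The spaces coming from Lemma \ref{lem:machine} have dimension at most $h$ times a constant depending on $a$, while $b_h\geq2^{h-1}$. So for large $h$ the largest space is $D$, and the ratio of this solution is $w(n)/(3n)$. By \eqref{eq:sup}, the value is at least $\sigma$.
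\end{proof}

\section{The invariant $\tau_1$ of finitely presented groups}\label{sec:fp}

It remains to pass from algebras to groups. A group has many more simple modules than an algebra on which it is modelled, since modules can be tensored. We shall use a semidirect product in which only the modules coming from the algebra can have large first cohomology.

\subsection*{Steinberg groups}

For a ring $\A$, the Steinberg group $\St_5(\A)$ has generators $x_{ij}(a)$, where $a\in\A$ and $i\neq j$ lie in $\{1,\dots,5\}$. Its relations are
\begin{align*}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\\
[x_{ij}(a),x_{jl}(b)]&=x_{il}(ab)&&\text{if }i\neq l,\\
[x_{ij}(a),x_{kl}(b)]&=1&&\text{if }j\neq k\text{ and }i\neq l.
\end{align*}
For a left $\A$-module $V$, it acts on columns $V^5$ through elementary matrices. These matrices generate $M_5(\A)$ as a ring.

Krsti\'c and McCool \cite[Theorem 3]{KM} proved that the Steinberg groups $\St_n(\A)$, $n\geq4$, of a finitely presented ring are finitely presented. We need the following consequence, which is proved in the appendix.

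\begin{lemma}\label{lem:affine}
Let $\A$ be a finitely presented ring, $e\in\A$ an idempotent and $L\geq1$. Then the group $((\A e)^5)^L\rtimes\St_5(\A)$ is finitely presented.
\end{lemma}

\begin{lemma}\label{lem:gens}
If $\A$ is generated as a unital ring by three elements, then $\St_5(\A)$ is generated by eight elements.
\end{lemma}

\begin{proof}
Take the five elements $x_{i,i+1}(1)$, with indices modulo $5$, and the elements $x_{12}(a)$ for the three generators $a$. Commutators of the first five give all $x_{ij}(1)$. Commutators with these move $x_{12}(a)$ to every position. Finally, the elements $a$ for which all $x_{ij}(a)$ lie in a given subgroup are closed under differences and products.
\end{proof}

\subsection*{From algebras to groups}

Let $\A$ and $e$ be as in Lemma \ref{lem:system}, and let $L\geq1$. Put
\[
H=\St_5(\A)\times\F^\times,\qquad Y=((\A e)^5)^L,\qquad\Gamma_L=Y\rtimes H,
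\]
where $\F^\times$ acts by scalars. Note that $Y$ is an elementary abelian $p$-group, and that $\F^\times$ is a nontrivial cyclic group of order prime to $p$.

\begin{proposition}\label{prop:tau1}
The group $\Gamma_L$ is finitely presented. If $p\in\pi(R)$ and $L\sigma(\A,e)/5\geq9$, then
\[
\tau_1^R(\widehat{\Gamma_L})=\frac{L\,\sigma(\A,e)}5.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:affine}, $\Gamma_L$ has a finitely presented subgroup of finite index. Let $M$ be a finite simple $\Gamma_L$-module, of characteristic $\ell$. We estimate $h^1(\Gamma_L,M)$ in three cases.

Suppose that $Y$ acts nontrivially on $M$. Then $\ell\neq p$ and $M^Y=0$. The kernel of the action of $Y$ has no nonzero homomorphism to $M$, and the quotient of $Y$ by this kernel is a finite $p$-group. So $H^1(Y,M)=0$, and inflation-restriction gives $H^1(\Gamma_L,M)=0$.

In the remaining two cases $Y$ acts trivially. Since the extension splits,
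\[
H^1(\Gamma_L,M)\simeq H^1(H,M)\oplus\Hom_H(Y,M).
\]
If $\Hom_H(Y,M)=0$, then $h^1(\Gamma_L,M)\leq9$, because $H$ is generated by nine elements by Lemma \ref{lem:gens}.

Suppose finally that $\Hom_H(Y,M)\neq0$. Then $M$ is a quotient of $(\A e)^5$. The group ring $\Z H$ acts on $(\A e)^5$ through a surjection $\Z H\to M_5(\A)$. Hence $M$ is a simple $M_5(\A)$-module, that is, $M\simeq V^5$ for a finite simple $\A$-module $V$. Conversely, every such $V^5$ is a simple $\Gamma_L$-module of characteristic $p$ on which $Y$ acts trivially. For these modules, Morita equivalence gives
\[
\Hom_H(Y,V^5)\simeq\Hom_\A(\A e,V)^L\simeq(eV)^L.
\]
The normal subgroup $\F^\times$ of $H$ has order prime to $p$ and fixes no nonzero vector of $V^5$. So $H^1(H,V^5)=0$, and
\[
h^1(\Gamma_L,V^5)=\frac{L\dim eV}{5\dim V}.
\]
The supremum of these numbers is $L\sigma(\A,e)/5\geq9$. The result follows from Lemma \ref{lem:coeff}.
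\end{proof}

\begin{theorem}[values of $\tau_1$ for finitely presented groups]\label{thm:fp}
Let $R$ be one of $\F_p$, $\Z_p$ and $\widehat\Z$. For a real number $\alpha\geq9$, the following are equivalent:
\begin{itemize}
\item[(a)] $\alpha=\tau_1^R(\widehat\Gamma)$ for some finitely presented abstract group $\Gamma$.
\item[(b)] $\alpha$ is left computable.
\end{itemize}
The implication {\rm(b)} $\Rightarrow$ {\rm(a)} holds for every $R$.
\end{theorem}

\begin{proof}
Assume (a). We can list the nonzero finite $\F_\ell\Gamma$-modules with $\ell\in\pi(R)$, by listing the tuples of invertible matrices that satisfy the relations of $\Gamma$. For each of them, $h^1(\Gamma,M)$ can be computed by linear algebra. By Lemma \ref{lem:coeff}, $\alpha$ is the supremum of the resulting sequence.

Assume (b), and choose $p\in\pi(R)$. Let $L\geq60\alpha$ be an integer. Then $\sigma=5\alpha/L$ is left computable and lies in $(0,1/12]$. By Theorem \ref{thm:values} and Lemma \ref{lem:system}, there are $\A$ and $e$ with $\sigma(\A,e)=\sigma$. Proposition \ref{prop:tau1} gives $\tau_1^R(\widehat{\Gamma_L})=\alpha$.
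\end{proof}

\begin{corollary}
Over every $R$, there are finitely presented abstract groups $\Gamma$ for which $\tau_1^R(\widehat\Gamma)$ is a quadratic irrational, a computable transcendental number, or a non-computable number.
\end{corollary}

\begin{proof}
Take $\alpha=9+\sqrt2$, or $\alpha=3\pi$, or $\alpha=9+\sum_{a\in S}2^{-a}$ with $S$ recursively enumerable and not recursive.
\end{proof}

\begin{example}
Irrationality alone does not require machines. Apply Lemma \ref{lem:system} to the system of Example \ref{ex:golden}, and take $L=120$. The resulting finitely presented group has $\tau_1^R(\widehat{\Gamma_L})=36-12\sqrt5$ for every $R$ with $p\in\pi(R)$.
\end{example}

\begin{remark}
Cohen and Shusterman also define $\tau_n$ for an abstract group over a finite field, using its finite dimensional simple modules. In degree one this agrees with the invariant of the profinite completion, so Theorem \ref{thm:fp} applies to it as well.

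The bound $9$ comes from Lemma \ref{lem:gens}, and we have not tried to lower it. We do not determine the smaller values of $\tau_1$, nor the values of $\tau_n$ for $n\geq2$, on completions of finitely presented abstract groups.
\end{remark}

\appendix

\section{Proof of the finite presentability lemma}

We prove Lemma \ref{lem:affine}, by the usual method of moving each commutator to a free index, as in \cite{KM}. Put $E=\St_5(\A)$, which is finitely presented by \cite[Theorem 3]{KM}. Let $\epsilon_{i,s}$ be the $i$-th basis vector in the $s$-th copy of $\A^5$.

The $E$-submodule of $(\A^5)^L$ generated by the $L$ elements $(1-e)\epsilon_{1,s}$ is $((\A(1-e))^5)^L$, and the quotient is $((\A e)^5)^L$. So it is enough to show that $\Delta=(\A^5)^L\rtimes E$ is finitely presented.

Let $\Sigma$ be a finite set of ring generators of $\A$ that contains $1$. Let $\widetilde\Delta$ be obtained from $E$ by adjoining generators $y_{i,s}$, for $1\leq i\leq5$ and $1\leq s\leq L$, with the relations
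\begin{align}
[x_{kl}(a),y_{i,s}]&=1&&\text{for }l\neq i\text{ and }a\in\Sigma,\label{eq:A1}\\
[x_{ij}(1),y_{j,s}]&=y_{i,s},\label{eq:A2}\\
[y_{i,s},y_{j,s'}]&=1.\label{eq:A3}
\end{align}
This group is finitely presented. There is a homomorphism $\widetilde\Delta\to\Delta$ that is the identity on $E$ and sends $y_{i,s}$ to $\epsilon_{i,s}$. We construct its inverse. The index $s$ is omitted when it is fixed, and we shall use the identity $[gh,y]=g[h,y]g^{-1}[g,y]$.

\subsection*{Step 1}
\emph{Relation \eqref{eq:A1} holds for all $a\in\A$.} Fix $i$. The elements $a$ for which it holds for all admissible $k$ and $l$ form an additive subgroup containing $\Sigma$. This subgroup is closed under products, since $x_{kl}(ab)=[x_{km}(a),x_{ml}(b)]$ for any $m\notin\{i,k,l\}$.

\subsection*{Step 2}
\emph{The element $y_i^j(a)=[x_{ij}(a),y_j]$ does not depend on $j\neq i$.} Let $i$, $j$ and $m$ be distinct. As $x_{ij}(a)$ commutes with $y_m$, we have
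\begin{equation}\label{eq:conj}
\begin{split}
x_{ij}(a)\,y_j^m(b)\,x_{ij}(a)^{-1}&=[x_{im}(ab)x_{jm}(b),y_m]\\
&=x_{im}(ab)\,y_j^m(b)\,x_{im}(ab)^{-1}\,y_i^m(ab).
\end{split}
\end{equation}
Take $b=1$. By \eqref{eq:A2}, $y_j^m(1)=y_j$. This element commutes with $x_{im}(a)$ and with $y_m$, and hence with $y_i^m(a)$. So \eqref{eq:conj} gives $y_i^j(a)=y_i^m(a)$. We denote the common value by $y_i(a)$, or by $y_{i,s}(a)$.

\subsection*{Step 3}
\emph{If $l\neq i$, then $x_{kl}(b)$ commutes with $y_i(a)$.} Choose $j\notin\{i,k,l\}$. Then $x_{kl}(b)$ commutes with both $x_{ij}(a)$ and $y_j$. In particular, \eqref{eq:conj} becomes
\begin{equation}\label{eq:action}
x_{ij}(a)\,y_j(b)\,x_{ij}(a)^{-1}=y_j(b)\,y_i(ab).
\end{equation}

\subsection*{Step 4}
\emph{The elements $y_{i,s}(a)$ and $y_{j,s'}(b)$ commute.} Choose $m\notin\{i,j\}$ and $l\notin\{i,m\}$. The element $y_{i,s}(a)=[x_{il}(a),y_{l,s}]$ commutes with $y_{m,s'}$, by Step 1 and \eqref{eq:A3}. It commutes with $x_{jm}(b)$ by Step 3. So it commutes with $[x_{jm}(b),y_{m,s'}]=y_{j,s'}(b)$.

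\subsection*{Step 5}
\emph{The map $a\mapsto y_i(a)$ is additive.} Indeed, by Step 3,
\[
y_i(a+b)=[x_{ij}(a)x_{ij}(b),y_j]=x_{ij}(a)\,y_i(b)\,x_{ij}(a)^{-1}\,y_i(a)=y_i(b)\,y_i(a).
\]

By Steps 4 and 5, the assignment $a\epsilon_{i,s}\mapsto y_{i,s}(a)$ defines a homomorphism $(\A^5)^L\to\widetilde\Delta$. It is $E$-equivariant by Step 3 and \eqref{eq:action}, so it extends to a homomorphism $\Delta\to\widetilde\Delta$. This map is onto, because $y_{i,s}(1)=y_{i,s}$, and its composite with $\widetilde\Delta\to\Delta$ is the identity. Hence $\Delta\simeq\widetilde\Delta$, which proves Lemma \ref{lem:affine}.

\end{document}
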